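# Exponential Bounds for $V$-Fold Cross-Validation under Mean-Square Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the deviations of cross-validation for a general learning algorithm. Its variance is known to be controlled by the mean square of the influences of the training points. Exponential bounds of the same order have so far required each influence to be small. We show that the mean square is enough. We first prove a moment inequality for sums of conditionally centered functions of independent variables, with values in a Hilbert space and without any stability assumption. It implies that, for every $V$, the error of $V$-fold cross-validation is an average of independent variables, up to a remainder whose $L^q$ norm is at most a constant times $q$ times the $L^q$ norm of the root-mean-square influence. The factor $q$ is optimal. The recent logarithm-free generalization bound for uniformly stable algorithms extends in the same way. Then, we consider regularized empirical risk minimization with a smooth convex loss. We prove a dimension-free risk bound with probability $1-e^{-x}$ as soon as the sample size exceeds a constant times $x$ times the condition number, and we show that this threshold is optimal.

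**Keywords:** $V$-fold cross-validation, leave-one-out, algorithmic stability, Efron–Stein inequality, moment inequalities, stochastic convex optimization

## 1 Introduction

Cross-validation estimates the risk of a learning algorithm by an average of $n$ losses. These losses are dependent, since each observation is used both for testing and for training. The usual way to control this dependence is *stability*: replacing one training point should have little effect on the loss.

Two kinds of results are available. (i) When the influence of the training points is small *on average*, one can bound the variance of the error (Rogers and Wagner, 1978; Kale et al., 2011; Kumar et al., 2013; Bayle et al., 2020). This yields polynomial tails, which are too weak for comparing many algorithms. (ii) When the influence of *every* point is small, one obtains exponential tails (Bousquet and Elisseeff, 2002). After the works of Feldman and Vondrák (2019) and Bousquet et al. (2020), the last logarithmic factor in such bounds was removed by Nguyen-Cung and Nguyen (2026a).

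The gap between (i) and (ii) goes back to Bousquet and Elisseeff (2002) and is discussed by Abou-Moustafa and Szepesvári (2019). It matters because a prediction often depends strongly on a few observations and weakly on all the others. The bounds of type (ii) are then empty. Hence the question: *does the averaged quantity that controls the variance also control the tails, at the same scale?* As far as we know, it has remained open (Section 3.5).

This paper gives a positive answer. We start from the analysis of $V$-fold cross-validation made by Arlot and Lerasle (2016) for projection density estimators. They split the criterion into a linear term and a degenerate term indexed by pairs of observations. This gives exact covariance formulas, and deviation bounds that are uniform in $V$. For a general algorithm, the degenerate term is not a $U$-statistic of order two, so their concentration argument is unavailable. However, the expansion of covariances over pairs remains valid. We show that it can be localized to events of small probability, and that its local version implies concentration.

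Our first main result (Theorem 1) is a general moment inequality. It answers the question for $V$-fold cross-validation with any $V$ (Theorem 2), and its proof also covers the generalization gap (Theorem 3).

Our second main result (Theorem 4) is an application where uniform stability is not sufficient. It shows in particular that the "optimistic" rate of regularized empirical risk minimization, proved in expectation by Srebro et al. (2010), holds with high probability and without any factor $\log n$.

***Notation.*** We write $[n]=\{1,\dots,n\}$. Throughout, $\mathbb H$ is a real separable Hilbert space with norm $|\cdot|$, and $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$. The letters $\kappa$ and $c$ denote positive absolute constants, which may change from line to line.

## 2 Cross-Validation and Mean-Square Stability

### 2.1 General Statistical Framework

Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, and let $Z'$ be an independent copy of $Z$. Except in Theorem 1, the $Z_i$ have a common distribution $P$, and $P_n$ is their empirical measure.

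Let $Z^{(j)}$ be the sample where $Z_j$ is replaced by $Z'_j$, and define $Z^{(i,j)}$ similarly. For a function $G$ of the sample and $i\ne j$, set
$$
\Delta_jG=G(Z)-G(Z^{(j)}),\qquad
\Delta_i\Delta_jG=G(Z)-G(Z^{(i)})-G(Z^{(j)})+G(Z^{(i,j)}).
$$
Integration with respect to $Z_i$ alone is denoted by $\mathbb E_i$.

### 2.2 $V$-Fold Cross-Validation

Let $B_1,\dots,B_V$ be any partition of $[n]$. Let $\ell_K(z)\in\mathbb R$ be the loss at $z$ of the algorithm trained on $(Z_j)_{j\notin B_K}$. We assume that $\ell_K(\zeta)$ is integrable, where $\zeta\sim P$ is independent of $(Z,Z')$. The $V$-fold criterion and the mean risk of the $V$ predictors are
$$
\mathrm{CV}=\frac1n\sum_{K=1}^V\sum_{i\in B_K}\ell_K(Z_i),\qquad
R=\sum_{K=1}^V\frac{|B_K|}{n}P\ell_K .
$$
The leave-one-out corresponds to $V=n$. With $\bar\ell_K(z)=\mathbb E[\ell_K(z)]$, the linear part of $\mathrm{CV}-R$ is
$$
\mathrm{Lin}=\frac1n\sum_{K=1}^V\sum_{i\in B_K}\bigl(\bar\ell_K(Z_i)-P\bar\ell_K\bigr).
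$$
It is an average of independent centered variables.

### 2.3 Mean-Square Stability

For $q\ge2$, we measure stability by
$$
\gamma_q=\max_{K}\Biggl\|\Bigl(\frac1n\sum_{j\notin B_K}\bigl(\Delta_j\ell_K(\zeta)\bigr)^2\Bigr)^{1/2}\Biggr\|_q .
$$
Up to normalization, $\gamma_2^2$ is the mean-square stability of Kale et al. (2011). By Minkowski's inequality,
$$
\gamma_q\le\max_{K,j}\|\Delta_j\ell_K(\zeta)\|_q\le\max_{K,j}\|\Delta_j\ell_K(\zeta)\|_\infty. \tag{1}
$$
The last two quantities correspond to $L^q$ stability and to uniform stability.

The point of the definition is that the average over $j$ is inside the norm. Suppose that one training point, at a uniformly random position, has influence one, and that the others have none. Then $\gamma_q=n^{-1/2}$ for every $q$. The middle term of (1) is of order $n^{-1/q}$, hence of order one when $q\ge\log n$.

### 2.4 Link with $U$-Statistics of Order Two

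Let $G_1,\dots,G_n$ be integrable functions of $Z$ with values in $\mathbb H$, and define
$$
S=\sum_{i=1}^n(G_i-\mathbb E_iG_i),\qquad
D_1^2=\sum_{i=1}^n|\Delta_iG_i|^2,\qquad
D_2^2=\sum_{i\ne j}|\Delta_i\Delta_jG_i|^2 .
$$
The choice $G_i=\ell_K(Z_i)$ for $i\in B_K$ gives $S=n(\mathrm{CV}-R)$. The operators $I-\mathbb E_i$ are commuting orthogonal projections. So, for square-integrable $G_i$,
$$
\mathbb E|S|^2=\frac12\mathbb ED_1^2+\frac14\sum_{i\ne j}\mathbb E\langle\Delta_i\Delta_jG_i,\Delta_i\Delta_jG_j\rangle
\le\frac12\mathbb ED_1^2+\frac14\mathbb ED_2^2 . \tag{2}
$$

For cross-validation, only pairs lying in different folds contribute. In the setting of Arlot and Lerasle (2016), $\Delta_i\Delta_jG_i$ only involves coordinates $i$ and $j$, and $\mathrm{CV}-R-\mathrm{Lin}$ is a multiple of their degenerate $U$-statistic. In general, $\Delta_i\Delta_jG_i$ depends on the whole sample.

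## 3 Moment Inequalities

### 3.1 A General Inequality

The two quantities that bound the variance in (2) also bound the higher moments.

**Theorem 1.** *Let $Z_1,\dots,Z_n$ be independent, and let $G_1,\dots,G_n$ be integrable functions of $Z$ with values in $\mathbb H$. For every $q\ge4$,*
$$
\|S\|_q\le30\sqrt q\,\|D_1\|_q+4q\,\|D_2\|_q .
$$

The proof is given in Sections A.1 and A.2. Its principle is the following. Test $S$ against a density bounded by $1/t$. This density can be flattened into one bounded by $1/(2t)$, by diffusing mass out of an event of probability at most $2t$. A local version of (2) bounds the cost of this operation, through the size of $D_1$ and $D_2$ on that event. Going from probability $e^{-q}$ to a constant probability takes about $q$ such steps, whatever $n$.

### 3.2 Concentration of $V$-Fold Cross-Validation

**Theorem 2.** *For every algorithm, every partition $B_1,\dots,B_V$ and every $q\ge4$,*
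$$
\|\mathrm{CV}-R-\mathrm{Lin}\|_q\le\kappa\,q\,\gamma_q .
$$
*Conversely, for $4\le q\le n$, there is an example with $V=n$ where the left-hand side is at least $c\,q\,\gamma_q>0$.*

Theorem 2 is proved in Section A.3. Let us comment on it.

- For a loss in $[0,1]$ and $x\ge4$, the inequalities of Markov and Hoeffding give, with probability at least $1-3e^{-x}$,
$$
|\mathrm{CV}-R|\le\sqrt{\frac{x}{2n}}+\kappa\,x\,\gamma_x .
$$
The first term is Hoeffding's bound for an independent test set of size $n$.
- The theorem also applies to the difference between the losses of two algorithms, which is what matters for model selection. A union bound over $N$ differences replaces $x$ by $x+\log N$.
- One cannot replace $\gamma_q$ by $\gamma_2$. Take $\ell_K(z)=zn^{-1}\sum_{j\notin B_K}Z_j$, with $Z_1$ centered and in $L^2\setminus L^q$. Then $\gamma_2$ is finite and the left-hand side is infinite.

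### 3.3 Generalization Gap

Let now $\ell(z)\in\mathbb H$ be the loss at $z$ of the algorithm trained on the whole sample. We assume that $s_j=\sup_z|\Delta_j\ell(z)|$ is measurable, and we set
$$
\bar\gamma=\Bigl(\frac1n\sum_{j=1}^ns_j^2\Bigr)^{1/2}.
$$

**Theorem 3.** *If $|\ell|\le M$, then for every $q\ge4$,*
$$
\|(P-P_n)\ell\|_q\le60M\sqrt{\frac qn}+8q\,\|\bar\gamma\|_q .
$$

Theorem 3 is proved in Section A.4. A $\gamma$-uniformly stable algorithm has $\bar\gamma\le\gamma$, so we recover the logarithm-free bound, up to constants. For a Lipschitz loss, $\|\bar\gamma\|_2$ is controlled by the on-average model stability that Lei and Ying (2020) use for bounds in expectation.

### 3.4 Example: Stochastic Gradient Descent

Consider projected stochastic gradient descent for a convex, $\Lambda$-Lipschitz and $\beta$-smooth loss, bounded on the constraint set. The steps are $\eta_t\le2/\beta$, and the indices $i_t$ are independent and uniform over $[n]$. The argument of Hardt et al. (2016) gives
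$$
s_j\le2\Lambda^2\sum_t\eta_t\mathbf 1_{i_t=j}.
$$
The largest of these $n$ bounds is always at least $2\Lambda^2\eta_1$. On the other hand, let $(e_j)$ be the canonical basis of $\mathbb R^n$. Theorem 1 applied to the independent vectors $\eta_te_{i_t}$ gives
$$
\|\bar\gamma\|_q\le\kappa\Lambda^2\Biggl(\frac1n\sum_t\eta_t+\sqrt{\frac qn\sum_t\eta_t^2}\Biggr).
$$
For $n$ steps with $\eta_t\propto t^{-1/2}$, this is of order $\sqrt{q\log(n)/n}$. Applying Theorem 3 conditionally on the indices and integrating gives a bound that holds jointly over the data and the indices.

### 3.5 Comparison with Previous Works

The closest results are those of Nguyen-Cung and Nguyen (2026a,b), for uniformly stable algorithms, in the real case and in Hilbert space. Yuan and Li (2023) obtain near-optimal bounds under $L^q$ stability, with a factor $\log n$. These works measure each influence separately, as in the last two terms of (1). Section 2.3 shows that this can cost a factor $\sqrt n$.

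Celisse and Guedj (2016) and Abou-Moustafa and Szepesvári (2019) apply first-order Efron–Stein inequalities to the whole criterion. This ignores the cancellations between test points, and multiplies the stability coefficient by $\sqrt n$. The case $q=2$ of Theorem 2 is due to Bayle et al. (2020), following Kale et al. (2011) and Kumar et al. (2013).

Theorem 1 is also related to the Riesz transform inequalities of Meyer (1984) in Gaussian space and of Lust-Piquard (1998) on the discrete cube. We do not know how to deduce the linear growth in $q$ from them.

Several tools of the proof are borrowed. The flattening step is partial balayage, known on graphs as the divisible sandpile (Levine and Peres, 2009). Its use as a dimension-free substitute for the Calderón–Zygmund decomposition is due to Ouyang et al. (2026), for the Euclidean Riesz transform. The iteration over rearrangements follows Bennett et al. (1981). The reduction to the cube is a standard symmetrization, also used by Nguyen-Cung and Nguyen (2026a).

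## 4 Oracle Inequalities for Smooth Convex Losses

Let $f(\cdot,z):\mathbb H\to\mathbb R$ be convex with a $\beta$-Lipschitz gradient for every $z$, and assume that $f(0,Z_1)$ and $\nabla f(0,Z_1)$ are integrable. Let $\psi:\mathbb H\to\mathbb R\cup\{+\infty\}$ be proper, lower semicontinuous and $\lambda$-strongly convex. Define
$$
F(w)=Pf(w,\cdot),\qquad J=F+\psi,\qquad w^\star=\operatorname{argmin}J,\qquad
\widehat w=\operatorname*{argmin}_w\{P_nf(w,\cdot)+\psi(w)\}.
$$
The gradient noise at the optimum is $\xi_i=\nabla f(w^\star,Z_i)-\nabla F(w^\star)$.

**Theorem 4.** *There is an absolute constant $\kappa_0$ such that, if $q\ge4$ and $n\ge\kappa_0\,q\beta/\lambda$, then*
$$
\|J(\widehat w)-J(w^\star)\|_q\le\frac{\kappa q}{\lambda n}\,\Bigl\|\frac1n\sum_{i=1}^n|\xi_i|^2\Bigr\|_q . \tag{3}
$$
*Conversely, for all $\beta,\lambda>0$ and $4\le q\le n/2$, there is an example with $|\xi_i|=1$ where the left-hand side is at least*
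$$
c\,\frac{q\beta}{\lambda n}\cdot\frac{q}{\lambda n}.
$$

Theorem 4 is proved in Section A.5. The converse shows that the condition on $n$ is necessary for (3), up to a constant. No Lipschitz assumption is made on the loss, and the dimension plays no role.

**Corollary 5.** *Assume in addition that $f\ge0$. Let $\mathcal W$ be a nonempty closed convex subset of $\{|w|\le\rho\}$ on which $f\le M$, and let $\bar F\ge\inf_{\mathcal W}F$. For $x\ge4$, take $\psi(w)=\lambda|w|^2/2$ on $\mathcal W$ and $+\infty$ elsewhere, with*
$$
\lambda=\frac{\kappa_0\beta x}{n}+\sqrt{\frac{\beta\bar Fx}{\rho^2n}} .
$$
*Then, with probability at least $1-e^{-x}$,*
$$
F(\widehat w)\le\inf_{\mathcal W}F+\kappa\Biggl(\sqrt{\frac{\beta\rho^2\bar Fx}{n}}+\frac{(\beta\rho^2+M)x}{n}\Biggr).
$$

Corollary 5 is proved in Section A.6. Srebro et al. (2010) obtain this rate in expectation. Their high-probability bounds concern scalar losses of real-valued predictors and contain powers of $\log n$.

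Under the assumptions of Corollary 5, the uniform stability bound is of order $\beta M/(\lambda n)$. Results based on it, including the fast rates of Klochkov and Zhivotovskiy (2021), therefore give at best $n^{-1/2}$ once the bias $\lambda\rho^2$ is added. Corollary 5 gives $1/n$ when $\bar F=0$.

## 5 Discussion

***Choice of $V$.*** The constant in Theorem 2 does not depend on the partition. When $x\gamma_x$ is negligible compared with the deviations of $\mathrm{Lin}$, cross-validation is as accurate as a test set of size $n$ at confidence level $1-e^{-x}$. The first-order effect of $V$ is then only through the size of the training samples.

***Limits of the results.*** We use differences obtained by replacing an observation. We do not know whether Theorem 2 holds if one only controls the sum of the squared effects of deleting an observation. Moreover, $D_2$ is a Hilbert–Schmidt norm. For genuine $U$-statistics of order two, sharper bounds involving operator norms are available, so we do not improve on Arlot and Lerasle (2016) in their own setting. Finally, we have not tried to optimize the constants.

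## Appendix A. Proofs

We use the following classical facts.

**(F1)** For a real integrable function $G$ of independent variables and $q\ge2$,
$$
\|G-\mathbb EG\|_q\le\kappa\sqrt q\,\Bigl\|\Bigl(\sum_j(\Delta_jG)^2\Bigr)^{1/2}\Bigr\|_q .
$$
This follows from Boucheron et al. (2013, Theorem 15.5) and Jensen's inequality.

**(F2)** For $Y\ge0$ and $t\in(0,1]$, let
$$
Y^{**}(t)=\sup\{\mathbb E[Y\phi]:0\le\phi\le1/t,\ \mathbb E\phi\le1\}.
$$
This is the mean over $(0,t)$ of the decreasing rearrangement of $Y$. For $r>1$, the inequalities of Hölder and Hardy give
$$
Y^{**}(t)\le t^{-1/r}\|Y\|_r,\qquad
\|Y\|_r\le\|Y^{**}\|_{L^r(0,1)}\le\frac r{r-1}\|Y\|_r .
$$

**(F3)** For independent Rademacher variables $\varepsilon_i$ and $1\le q\le n$, we have $\|(\sum_{i\le n}\varepsilon_i)^2\|_q\ge cqn$ (Hitczenko, 1993).

### A.1 An Inequality on the Discrete Cube

Equip $Q=\{-1,1\}^n$ with the uniform probability. Let $\varepsilon^j$ be the point $\varepsilon$ with its $j$-th sign flipped. For $u,v:Q\to\mathbb H$, set
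$$
d_ju(\varepsilon)=\frac{u(\varepsilon)-u(\varepsilon^j)}2,\qquad L=\sum_{j=1}^nd_j,\qquad(u,v)=\mathbb E\langle u,v\rangle .
$$
The $d_j$ are commuting orthogonal projections. We use the Poincaré inequality $\|u-\mathbb Eu\|_2^2\le(u,Lu)$. We also use the logarithmic Sobolev inequality $\operatorname{Ent}(g^2)\le2(g,Lg)$ for real $g$ (Boucheron et al., 2013, Theorem 5.1).

Let $h_1,\dots,h_n:Q\to\mathbb H$ satisfy $d_ih_i=h_i$, that is, $h_i$ is odd in $\varepsilon_i$. Define
$$
W=\sum_ih_i,\qquad\sigma^2=\sum_i|h_i|^2,\qquad\Gamma^2=\sum_{i\ne j}|d_jh_i|^2 .
$$

**Proposition 6.** *For $q\ge4$, we have $\|W\|_q\le30\sqrt q\,\|\sigma\|_q+7q\,\|\Gamma\|_q$.*

Since $Q$ is finite, we may assume that $\mathbb H$ is finite-dimensional. The proof relies on two lemmas. The first is the local version of (2).

**Lemma 7.** *If $u:Q\to\mathbb H$ vanishes outside a set $\Omega$ with $\mathbb P(\Omega)\le t<1$, then*
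$$
|(W,Lu)|\le2\Biggl(\|\Gamma\mathbf 1_\Omega\|_2+\frac{\|\sigma\mathbf 1_\Omega\|_2}{\sqrt{\log(1/t)}}\Biggr)\|Lu\|_2 .
$$

**Proof.** Since $h_i=d_ih_i$,
$$
(W,Lu)=\sum_i(h_i,d_iu)+\sum_{i\ne j}(d_jh_i,d_id_ju). \tag{4}
$$

Fix $i\ne j$. The function $|d_jh_i|$ is constant on each face $\{\varepsilon,\varepsilon^i,\varepsilon^j,\varepsilon^{ij}\}$, and $d_id_ju$ vanishes on the faces that do not meet $\Omega$. Hence
$$
\mathbb E\bigl[|d_jh_i|^2\mathbf 1_{d_id_ju\ne0}\bigr]\le4\,\mathbb E\bigl[|d_jh_i|^2\mathbf 1_\Omega\bigr].
$$
Moreover, $\sum_{i,j}\|d_id_ju\|_2^2=\sum_{i,j}(d_iu,d_ju)=\|Lu\|_2^2$. By the Cauchy–Schwarz inequality, the second sum in (4) is at most $2\|\Gamma\mathbf 1_\Omega\|_2\|Lu\|_2$ in absolute value.

The same argument with edges bounds the first sum by $\sqrt2\,\|\sigma\mathbf 1_\Omega\|_2(u,Lu)^{1/2}$. Jensen's inequality and the logarithmic Sobolev inequality for $|u|$ give
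$$
\log(1/t)\|u\|_2^2\le\operatorname{Ent}(|u|^2)\le2(u,Lu)\le2\|u\|_2\|Lu\|_2 .
$$
Therefore $(u,Lu)\le\|u\|_2\|Lu\|_2\le2\|Lu\|_2^2/\log(1/t)$, and the result follows. ∎

The second lemma is the flattening step.

**Lemma 8.** *Let $\phi:Q\to\mathbb H$ satisfy $\mathbb E|\phi|\le1$, and let $a>1$. There is $u:Q\to\mathbb H$ such that, with $\mu=\phi-Lu$,*
$$
|\mu|\le a,\qquad\mathbb E|\mu|\le1,\qquad\mathbb P(u\ne0)\le1/a,\qquad\|Lu\|_2\le\|\phi\|_2 .
$$

**Proof.** Consider the continuous convex function
$$
\mathcal E(u)=\tfrac12(u,Lu)-(\phi,u)+a\,\mathbb E|u| .
$$
Splitting $u=(u-\mathbb Eu)+\mathbb Eu$ and using the Poincaré inequality, we get
$$
(\phi,u)\le\tfrac12\|\phi\|_2^2+\tfrac12(u,Lu)+\mathbb E|u| .
$$
So $\mathcal E(u)\ge(a-1)\mathbb E|u|-\frac12\|\phi\|_2^2$, and $\mathcal E$ has a minimizer $u$.

Call $s:Q\to\mathbb H$ a *sign* of $u$ if $|s|\le1$ and $s=u/|u|$ on $\{u\ne0\}$. Equivalently, $s(\varepsilon)$ is a subgradient of the norm at $u(\varepsilon)$ for every $\varepsilon$. Subgradients are monotone, so every sign satisfies
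$$
(s,Lu)=\sum_j(d_js,d_ju)\ge0. \tag{5}
$$

The optimality condition says that $\mu/a$ is a sign of $u$. Hence $|\mu|\le a$, with equality on $\{u\ne0\}$. The function $s=\mu/|\mu|$, extended by $0$ where $\mu=0$, is then also a sign of $u$. By (5),
$$
a\,\mathbb P(u\ne0)\le\mathbb E|\mu|=(s,\phi)-(s,Lu)\le1 .
$$
Finally, (5) for $\mu/a$ gives $\|Lu\|_2^2=(\phi,Lu)-(\mu,Lu)\le\|\phi\|_2\|Lu\|_2$. ∎

**Proof of Proposition 6.** Let $\Phi=|W|^{**}$, $\widetilde\Gamma=\sqrt{(\Gamma^2)^{**}}$ and $\widetilde\sigma=\sqrt{(\sigma^2)^{**}}$. Note that
$$
\Phi(t)=\sup\{(W,\phi):|\phi|\le1/t,\ \mathbb E|\phi|\le1\}.
$$

*One step.* Let $t\le1/4$ and let $\phi$ be as in this supremum, so that $\|\phi\|_2\le t^{-1/2}$. Apply Lemma 8 with $a=1/(2t)$. Then $(W,\mu)\le\Phi(2t)$. The set $\Omega=\{u\ne0\}$ has probability at most $2t$, so
$$
\|\Gamma\mathbf 1_\Omega\|_2\le\sqrt{2t}\,\widetilde\Gamma(2t),\qquad
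\|\sigma\mathbf 1_\Omega\|_2\le\sqrt{2t}\,\widetilde\sigma(2t).
$$
Since $(W,\phi)=(W,\mu)+(W,Lu)$, Lemma 7 yields
$$
\Phi(t)\le\Phi(2t)+\sqrt8\Biggl(\widetilde\Gamma(2t)+\frac{\widetilde\sigma(2t)}{\sqrt{\log(1/(2t))}}\Biggr). \tag{6}
$$

*Iteration.* For $t>1/4$, (F2) gives $\Phi(t)\le2\|W\|_2$. Iterating (6), we get for all $t\in(0,1]$
$$
\Phi(t)\le2\|W\|_2+\sqrt8\sum_{k\ge1:\,2^kt\le1/2}\Biggl(\widetilde\Gamma(2^kt)+\frac{\widetilde\sigma(2^kt)}{\sqrt{\log(1/(2^kt))}}\Biggr). \tag{7}
$$

Consider first the terms in $\widetilde\sigma$ with $2^kt>e^{-q}$. For them, (F2) with $r=q/2$ gives $\widetilde\sigma(2^kt)\le e\|\sigma\|_q$. The $m$-th largest value of $2^kt$ in the sum is at most $2^{-m}$. So these terms add up to at most
$$
e\|\sigma\|_q\sum_{1\le m\le q/\log2}\frac1{\sqrt{m\log2}}\le\frac{2e\sqrt q}{\log2}\|\sigma\|_q .
$$

The remaining terms add up to at most $\sum_{k\ge1}g(2^kt)$, where $g=(\widetilde\Gamma+\widetilde\sigma/\sqrt q)\mathbf 1_{(0,1]}$. By (F2) with $r=q/2\ge2$,
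$$
\|g\|_{L^q}\le\sqrt2\bigl(\|\Gamma\|_q+\|\sigma\|_q/\sqrt q\bigr).
$$
In addition, $\|g(2^k\cdot)\|_{L^q}=2^{-k/q}\|g\|_{L^q}$ and $\sum_{k\ge1}2^{-k/q}\le q/\log2$. Taking $L^q(0,1)$ norms in (7), we obtain
$$
\|W\|_q\le2\|W\|_2+\frac{4q}{\log2}\|\Gamma\|_q+\frac{4+2e\sqrt8}{\log2}\sqrt q\,\|\sigma\|_q .
$$

Finally,
$$
\|W\|_2^2=\|\sigma\|_2^2+\sum_{i\ne j}(d_jh_i,d_ih_j)\le\|\sigma\|_q^2+\|\Gamma\|_q^2 .
$$
We conclude with $q\ge4$, $4/\log2<6$ and $(4+2e\sqrt8)/\log2<28$. ∎

### A.2 Proof of Theorem 1

For $\varepsilon\in Q$, let $Z^\varepsilon$ be the sample whose $j$-th coordinate is $Z_j$ if $\varepsilon_j=1$, and $Z'_j$ otherwise. For every $\varepsilon$, the pair $(Z^\varepsilon,Z^{-\varepsilon})$ has the same distribution as $(Z,Z')$.

We have $S=\mathbb E[\sum_i\Delta_iG_i\mid Z]$, so $\|S\|_q\le\|\sum_i\Delta_iG_i\|_q$. Fix $(Z,Z')$ and set
$$
h_i(\varepsilon)=G_i(Z^\varepsilon)-G_i(Z^{\varepsilon^i}),
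$$
which is odd in $\varepsilon_i$. Then $W(\varepsilon)$, $\sigma(\varepsilon)$ and $2\Gamma(\varepsilon)$ are the values of $\sum_i\Delta_iG_i$, $D_1$ and $D_2$ at $(Z^\varepsilon,Z^{-\varepsilon})$. Apply Proposition 6, take $L^q$ norms with respect to $(Z,Z')$, and use Minkowski's inequality. ∎

### A.3 Proof of Theorem 2

For $i\in B_K$, take $G_i=\ell_K(Z_i)-\bar\ell_K(Z_i)$. Then $S=n(\mathrm{CV}-R-\mathrm{Lin})$. By (F1), applied conditionally on $\zeta$,
$$
\|\Delta_iG_i\|_q\le2\|\ell_K(\zeta)-\bar\ell_K(\zeta)\|_q\le\kappa\sqrt{qn}\,\gamma_q .
$$
Next, $\Delta_i\Delta_jG_i$ vanishes for $j\in B_K\setminus\{i\}$, and equals $\Delta_j\ell_K(Z_i)-\Delta_j\ell_K(Z'_i)$ for $j\notin B_K$. Hence
$$
\Bigl\|\Bigl(\sum_{j\ne i}|\Delta_i\Delta_jG_i|^2\Bigr)^{1/2}\Bigr\|_q\le2\sqrt n\,\gamma_q .
$$
Minkowski's inequality in $L^{q/2}$ gives $\|D_1\|_q\le\kappa\sqrt q\,n\gamma_q$ and $\|D_2\|_q\le2n\gamma_q$. Theorem 1 yields the upper bound.

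For the converse, we use the quadratic example of Bousquet et al. (2020). Let the $Z_i$ be Rademacher variables, $B_K=\{K\}$ and $\ell_K(z)=zn^{-1}\sum_{j\ne K}Z_j$. Then $R=\mathrm{Lin}=0$, $0<\gamma_q\le2/n$ and $n^2\,\mathrm{CV}=(\sum_iZ_i)^2-n$. The $L^q$ norm of the last variable is at least $cqn-n$ by (F3). It is also at least the $L^2$ norm $\sqrt{2n(n-1)}\ge n$. Adding these two bounds gives $\|\mathrm{CV}\|_q\ge cq/(2n)$. ∎

### A.4 Proof of Theorem 3

We begin with a decomposition that is used again in Section A.5. Given any functions $v_i:Q\to\mathbb H$, let
$$
h_i(\varepsilon)=\varepsilon_i\,\frac{v_i(\varepsilon)+v_i(\varepsilon^i)}2 .
$$
Then $h_i$ is odd in $\varepsilon_i$ and, for $j\ne i$,
$$
\varepsilon_iv_i=h_i+\varepsilon_id_iv_i,\qquad
|d_jh_i(\varepsilon)|\le\tfrac12\bigl(|d_jv_i(\varepsilon)|+|d_jv_i(\varepsilon^i)|\bigr). \tag{8}
$$

Let $\ell^\varepsilon$ be the loss of the algorithm trained on $Z^\varepsilon$, and take $v_i(\varepsilon)=\ell^\varepsilon(Z'_i)-\ell^\varepsilon(Z_i)$. As in Section A.2, Jensen's inequality gives
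$$
n\|(P-P_n)\ell\|_q\le\Bigl\|\sum_i\varepsilon_iv_i\Bigr\|_q,
$$
where the last norm is with respect to $(Z,Z',\varepsilon)$.

Write $s_j(\varepsilon)$ and $\bar\gamma(\varepsilon)$ for the values of $s_j$ and $\bar\gamma$ at $(Z^\varepsilon,Z^{-\varepsilon})$. We have $|v_i|\le2M$ and $|d_jv_i|\le s_j$. Therefore
$$
\sigma\le2M\sqrt n,\qquad\sum_i|d_iv_i|\le n\bar\gamma,\qquad
\Gamma(\varepsilon)^2\le\frac n2\sum_i\bigl(\bar\gamma(\varepsilon)^2+\bar\gamma(\varepsilon^i)^2\bigr).
$$
The last bound implies $\|\Gamma\|_q\le n\|\bar\gamma\|_q$. We conclude with (8) and Proposition 6. ∎

### A.5 Proof of Theorem 4

Set $\theta=\beta/(\lambda n)$, so that $q\theta\le1/\kappa_0$. We take $\kappa_0\ge3$, which ensures $\theta\le1/12$.

***Step 1: Centering at the optimum.*** Define
$$
b(w,z)=f(w,z)-f(w^\star,z)-\langle\nabla f(w^\star,z),w-w^\star\rangle,
$$
$$
r(w)=\psi(w)-\psi(w^\star)+\langle\nabla F(w^\star),w-w^\star\rangle .
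$$
Then $0\le b(w,z)\le\beta|w-w^\star|^2/2$. Since $b(\cdot,z)$ is nonnegative and $\beta$-smooth, it satisfies $|\nabla b|^2\le2\beta b$; this self-bounding property is also the basis of Srebro et al. (2010). In particular, $\sqrt{b(\cdot,z)}$ is $\sqrt{\beta/2}$-Lipschitz.

The optimality of $w^\star$ gives $r(w)\ge\lambda|w-w^\star|^2/2$, and
$$
J(w)-J(w^\star)=Pb(w,\cdot)+r(w). \tag{9}
$$
Let $\bar\xi=n^{-1}\sum_i\xi_i$ and $T=n|\bar\xi|^2/\lambda$. The empirical objective is $\lambda$-strongly convex and minimal at $\widehat w$. Comparing its values at $\widehat w$ and $w^\star$ gives
$$
P_nb(\widehat w,\cdot)+r(\widehat w)+\frac\lambda2|\widehat w-w^\star|^2\le|\bar\xi|\,|\widehat w-w^\star| .
$$
It follows that $|\widehat w-w^\star|\le|\bar\xi|/\lambda$, and then
$$
nP_nb(\widehat w,\cdot)+nr(\widehat w)\le T,\qquad\sup_zb(\widehat w,z)\le\theta T. \tag{10}
$$

***Step 2: Influences.*** Fix $(Z,Z')$, and let $\xi'_i$ be the gradient noise at $Z'_i$. We regard $\widehat w$ and $T$ as functions on $Q$, computed from $Z^\varepsilon$. Until further notice, norms are taken on $Q$, so they are finite. Define
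$$
v_i=b(\widehat w,Z'_i)-b(\widehat w,Z_i),\qquad
\alpha_i=\Bigl(b(\widehat w,Z_i)+b(\widehat w,Z'_i)+\frac{|\xi_i-\xi'_i|^2}{\beta}\Bigr)^{1/2},
$$
$$
Y=\sum_i\bigl(b(\widehat w,Z_i)+b(\widehat w,Z'_i)\bigr),\qquad
\Xi=\sum_i|\xi_i-\xi'_i|^2,\qquad A=\sum_i\alpha_i^2=Y+\frac\Xi\beta .
$$

At the point $\widehat w=\widehat w(\varepsilon)$, the objective built on $Z^{\varepsilon^j}$ has the subgradient
$$
\frac{\varepsilon_j}{n}\bigl(\nabla b(\widehat w,Z'_j)-\nabla b(\widehat w,Z_j)+\xi'_j-\xi_j\bigr).
$$
Its norm is at most $\sqrt{5\beta}\,\alpha_j(\varepsilon)/n$, by the self-bounding property and the Cauchy–Schwarz inequality. Strong convexity gives
$$
\sqrt\beta\,|\widehat w(\varepsilon)-\widehat w(\varepsilon^j)|\le3\theta\alpha_j(\varepsilon).
$$
The map $w\mapsto\bigl(\sqrt{b(w,Z_i)},\sqrt{b(w,Z'_i)}\bigr)\in\mathbb R^2$ is $\sqrt\beta$-Lipschitz. Hence, for all $i$ and $j$, possibly equal,
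$$
|\alpha_i(\varepsilon)-\alpha_i(\varepsilon^j)|\le3\theta\alpha_j(\varepsilon),\qquad
|d_jv_i(\varepsilon)|\le\frac{3\theta}2\alpha_j(\varepsilon)\bigl(\alpha_i(\varepsilon)+\alpha_i(\varepsilon^j)\bigr). \tag{11}
$$

Let $h_i$ be built from $v_i$ as in Section A.4. Taking $j=i$ in (11) gives $|d_iv_i|\le4\theta\alpha_i^2$. By (10), $v_i^2\le\theta T\alpha_i^2$. Thus
$$
\sum_i|d_iv_i|\le4\theta A,\qquad\sigma\le\sqrt{\theta TA}+4\theta A. \tag{12}
$$

***Step 3: The pair term.*** Fix $\varepsilon$ and $i\ne j$. Let $m_i$ and $m_j$ be the maxima of $\alpha_i$ and $\alpha_j$ on the face $\{\varepsilon,\varepsilon^i,\varepsilon^j,\varepsilon^{ij}\}$. By (8) and (11), both $|d_jh_i(\varepsilon)|$ and $|d_ih_j(\varepsilon)|$ are at most $3\theta m_im_j$.

Suppose that $m_j\ge m_i$. By (11), $\alpha_j$ changes by at most $3\theta m_j$ along each edge of the face, so $m_j\le2\alpha_j(\varepsilon)$. Similarly, $\alpha_i$ changes by at most $3\theta m_i$ along the two edges of direction $i$, so $m_i\le2\max\{\alpha_i(\varepsilon),\alpha_i(\varepsilon^j)\}$. Therefore
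$$
|d_jh_i(\varepsilon)|^2+|d_ih_j(\varepsilon)|^2\le288\,\theta^2\alpha_j(\varepsilon)^2\bigl(\alpha_i(\varepsilon)^2+\alpha_i(\varepsilon^j)^2\bigr).
$$
Summing over unordered pairs, we get
$$
\Gamma^2\le288\,\theta^2(A^2+H),\qquad\text{where}\quad H(\varepsilon)=\sum_j\alpha_j(\varepsilon)^2A(\varepsilon^j).
$$

By Hölder's inequality,
$$
H(\varepsilon)^{q/2}\le A(\varepsilon)^{q/2-1}\sum_j\alpha_j(\varepsilon)^2A(\varepsilon^j)^{q/2}
\le\sum_j\alpha_j(\varepsilon)^2\bigl(A(\varepsilon)^{q-1}+A(\varepsilon^j)^{q-1}\bigr).
$$
Inequality (11) at $\varepsilon^j$ shows that $\alpha_j(\varepsilon)^2\le2\alpha_j(\varepsilon^j)^2$. Since flips preserve the uniform measure, $\mathbb EH^{q/2}\le3\,\mathbb EA^q$. As $q\ge4$, we conclude that
$$
\|\Gamma\|_q\le30\,\theta\|A\|_q . \tag{13}
$$

***Step 4: Conclusion.*** By (8), (10) and (12),
$$
Y=2\sum_ib(\widehat w,Z_i^\varepsilon)+\sum_i\varepsilon_iv_i\le2T+|W|+4\theta A .
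$$
We apply Proposition 6 with (12), (13) and $\sqrt{q\theta TA}\le T+q\theta A$. For an absolute constant $\kappa_1$, this gives
$$
\|Y\|_q\le\kappa_1\bigl(\|T\|_q+q\theta\|A\|_q\bigr)
\le\kappa_1\Bigl(\|T\|_q+q\theta\|Y\|_q+\frac{q\,\Xi}{\lambda n}\Bigr).
$$
Take $\kappa_0\ge2\kappa_1$ and move the term in $\|Y\|_q$ to the left-hand side. Then take $L^q$ norms with respect to $(Z,Z')$. With norms now over all variables,
$$
\|Y\|_q\le2\kappa_1\Bigl(\|T\|_q+\frac{q\|\Xi\|_q}{\lambda n}\Bigr).
$$

Theorem 1 with $G_i=\xi_i$ and exponent $2q$ gives $\|T\|_q\le\kappa q\|\Xi\|_q/(\lambda n)$. Moreover, $\|\Xi\|_q\le4\|\sum_i|\xi_i|^2\|_q$. The distribution of $(Y,T)$ does not depend on $\varepsilon$. At $\varepsilon=(1,\dots,1)$, (9) and (10) give
$$
0\le n\bigl(J(\widehat w)-J(w^\star)\bigr)\le\mathbb E[Y\mid Z]+T .
$$
Inequality (3) follows by Jensen's inequality.

***Step 5: The converse.*** Take $\mathbb H=\mathbb R$, $\psi(w)=\lambda w^2/2$ and $Z_i=(X_i,\tau_i)$. Here $X_i$ is Bernoulli with parameter $q/n$, and $\tau_i$ is an independent Rademacher variable. Let
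$$
f(w,Z_i)=\frac\beta2X_iw^2-\tau_iw .
$$
Then $w^\star=0$, $|\xi_i|=1$ and $J(w)-J(w^\star)\ge\beta qw^2/(2n)$.

The event that all the $X_i$ vanish is independent of the $\tau_i$. It has probability at least $e^{-2q}$, because $q/n\le1/2$. On this event, $\widehat w=\sum_i\tau_i/(\lambda n)$. By (F3),
$$
\|J(\widehat w)-J(w^\star)\|_q\ge e^{-2}\,\frac{\beta q}{2n}\cdot\frac{cqn}{\lambda^2n^2},
$$
which is the announced bound. ∎

### A.6 Proof of Corollary 5

Since $f$ is nonnegative and smooth, $|\nabla f(w^\star,z)|^2\le2\beta f(w^\star,z)$. Hence $\mathbb E|\xi_1|^2\le2\beta F(w^\star)$ and $|\xi_1|^2\le8\beta M$. Bernstein's inequality gives
$$
\Bigl\|\frac1n\sum_i|\xi_i|^2\Bigr\|_x\le\kappa\beta\Bigl(F(w^\star)+\frac{Mx}n\Bigr).
$$
We also have $F(\widehat w)\le J(\widehat w)$ and $F(w^\star)\le J(w^\star)\le\inf_{\mathcal W}F+\lambda\rho^2/2$. The choice of $\lambda$ allows us to apply Theorem 4 with $q=x$. By Markov's inequality, with probability at least $1-e^{-x}$,
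$$
F(\widehat w)-\inf_{\mathcal W}F\le\frac{\lambda\rho^2}2+\frac{\kappa\beta x}{\lambda n}\Bigl(\bar F+\lambda\rho^2+\frac{Mx}n\Bigr).
$$
It remains to use the value of $\lambda$, which gives $\beta x/(\lambda n)\le1/\kappa_0$ and $\beta x\bar F/(\lambda n)\le\sqrt{\beta\rho^2\bar Fx/n}$. ∎
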